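\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\dbar}{\bar\partial}
\newcommand{\uas}{u_{\mathrm{as}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Long-time asymptotics of the Tzitz\'eica equation]
{A short proof of the long-time asymptotics of the Tzitz\'eica equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Huang, Wang and Zhu on the long-time behavior of real Schwartz solutions of the Tzitz\'eica equation, with the same leading term and error bounds in all four sectors. The asymptotics are read off from Cauchy's formula, applied to one function on a cylinder. No Fredholm theory, analytic approximation or small-norm Riemann--Hilbert problem is used. A positivity argument also shows that the solitonless assumption of the theorem is always satisfied.
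\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

The equation
\begin{equation}\label{Tz}
u_{tt}-u_{xx}=e^{-2u}-e^{u}
\end{equation}
goes back to Tzitz\'eica's work on the surfaces now called proper affine spheres \cite{Tz}. It entered soliton theory through the papers of Dodd and Bullough \cite{DB} and of Zhiber and Shabat \cite{ZS}. Mikhailov \cite{Mi} obtained its $3\times3$ Lax pair by a reduction of the two-dimensional Toda lattice. We consider \eqref{Tz} with real initial data
\[
u(x,0)=u_0(x)\in\mathcal S(\R),\qquad u_t(x,0)=u_1(x)\in\mathcal S(\R).
\]

Huang, Wang and Zhu \cite{HWZ} found the long-time behavior of the solution, assuming that there is no discrete spectrum. They use the steepest descent method of Deift and Zhou \cite{DZ}, which Cheng, Venakides and Zhou \cite{CVZ} had applied to the sine--Gordon equation. Their eigenfunctions come from Fredholm equations and from expansions at both singular points of the Lax pair. The reflection coefficients are split into analytic parts and remainders, the contour is deformed, two local models are inserted, and a small-norm Riemann--Hilbert (RH) problem is solved in a weighted $L^p$ space. The neighborhood of the light cone requires further estimates.

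Recently Tian and Tong \cite{TT} treated complex data with solitons by the $\dbar$ steepest descent method. Their argument also passes through local parametrices and a small-norm RH problem, followed by a $\dbar$ integral equation. Its errors, $O(t^{-1})$ outside the light cone and $O(t^{-3/4+b})$ with $0\le b<1/4$ inside, are larger than those of \cite{HWZ}.

In this paper we prove the full theorem of \cite{HWZ} by a shorter route, based on three observations.
\begin{enumerate}
\item No inverse problem has to be solved. The direct problem already supplies a bounded eigenfunction $M$. We multiply it by an explicit matrix that removes \emph{all} its jumps, and apply Cauchy's formula to the product. Boundedness then takes the place of the theory of singular integral operators (Lemma \ref{comparison}), and the leading term is a residue.
\item In the variable $\log\lambda$ the six rays of the contour become parallel lines, and the phase becomes $\tau\cosh z$. The geometry no longer depends on $x/t$, so one estimate covers the interior of the light cone together with the transition sector.
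\item The direct problem needs no asymptotic expansions, because the decay of the reflection coefficient follows by differentiating one identity in $x$.
\end{enumerate}
In addition, the Lax equation preserves a cone, and this excludes discrete spectrum (Lemma \ref{positivity}). We can therefore drop the solitonless assumption.

Several ingredients are borrowed. The triangular factors and the diagonal conjugation are those of \cite{DZ}, and the gauge transformation at $\lambda=0$ is that of \cite{HWZ}. The parabolic cylinder model is due to Its \cite{Its}. Nonanalytic extensions and angular cutoffs were brought into this subject by McLaughlin and Miller \cite{MM1,MM2} and by Dieng, McLaughlin and Miller \cite{DMM}. Our comparison argument is a variant of their method in which no RH problem remains. The construction of eigenfunctions from adjoint solutions goes back to Kaup \cite{Ka}. For \eqref{Tz} it appears, together with the symmetry $\lambda\mapsto-\lambda$, in \cite{WZ,TT}. It is known that the explicit solitons of affine Toda theories are not real and regular on the whole line (see \cite{De}), but we know of no earlier proof that the discrete spectrum is empty. Our argument for this is modeled on Schwarz's totally positive differential systems \cite{Sch}. Apart from basic analysis, the proofs use only two classical formulas for parabolic cylinder functions.

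Section \ref{main} states the results. Section \ref{spectral} treats the direct problem, and Section \ref{longtime} derives the asymptotics. The model function is constructed in Appendix \ref{appendix}.

\section{\bf Main Results}\label{main}

As in \cite{HWZ}, $u$ is a real global solution of \eqref{Tz} of Schwartz class, that is, $u\in C^\infty([0,\infty);\mathcal S(\R))$. The scattering coefficients $s_{11}$ and $s_{12}$ of its initial data are defined in \eqref{sdef}. Put
\[
w(\lambda)=\frac1{|\lambda|+|\lambda|^{-1}}\le\frac12 .
\]
We call a smooth function $f$ on $(0,\infty)$ \emph{flat} if $(\lambda\partial_\lambda)^kf=O(w^N)$ for all $k$ and $N$. Such a function vanishes to every order at $0$ and at $\infty$.

\begin{theorem}\label{spec}
The function $s_{11}$ has no zeros in $\{\lambda\ne0:0\le\arg\lambda\le2\pi/3\}$. The reflection coefficient $r(\lambda)=s_{12}(\lambda)/s_{11}(\lambda)$, $\lambda>0$, is flat, and $\sup|r|<1$.
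\end{theorem}

This is proved in Section \ref{scattering}. Define
\[
\nu(\lambda)=-\frac1{2\pi}\ln\bigl(1-|r(\lambda)|^2\bigr),\qquad
H(k)=\Bigl(\frac{k-1}{k+1}\Bigr)^2\,\frac{k^2-k+1}{k^2+k+1}.
\]
For $|x|<t$ let
\[
\lambda_0=\sqrt{\frac{t-x}{t+x}},\qquad w_0=w(\lambda_0),\qquad \nu_0=\nu(\lambda_0),\qquad
\tau=\sqrt{3(t^2-x^2)}=2\sqrt3\,w_0t,
\]
and set
\begin{align}
\psi&=\tau+\nu_0\ln(12\tau)+\int_0^{\lambda_0}\ln H(\lambda_0/s)\,d\nu(s),\label{psi}\\
\uas&=2\sqrt{\frac{3\nu_0}{\tau}}\,
\cos\Bigl(\psi+\arg r(\lambda_0)-\arg\Gamma(i\nu_0)-\frac\pi4\Bigr),\label{uas}
\end{align}
with $\uas=0$ if $r(\lambda_0)=0$.

\begin{theorem}\label{asym}
There is a flat function $C_*\ge0$ such that the following estimates hold for every $N\ge1$ as $t\to\infty$, uniformly in $x$.

\smallskip\noindent
{\bf Sectors I and II} $(|x|\ge t)$. We have $u(x,t)=O(|x|^{-N})$, and in particular $u(x,t)=O(t^{-N})$.

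\smallskip\noindent
{\bf Sectors III and IV} $(|x|<t$, including $|x|/t\to1)$. We have
\begin{equation}\label{inside}
u(x,t)=\log(1+\uas)+O\Bigl(t^{-N}+C_*(\lambda_0)\frac{\ln t}{t}\Bigr).
\end{equation}
In particular the error is $O(t^{-1}\ln t)$ throughout $|x|<t$.
\end{theorem}

The proof is completed in Section \ref{conclusion}.

\begin{remark}\label{dictionary}
The formula of \cite{HWZ} contains two reflection coefficients and two cosines. The second symmetry in \eqref{sym} below gives $s^A(\lambda)=s(-\lambda)$ in the notation of that paper. Hence its solitonless assumption follows from Theorem \ref{spec}, and $r_1(\lambda)=r_2(-\lambda)=r(\lambda)$. It follows that $\nu_1=\nu_4=\nu_0$ and $y_1=y_2=r(\lambda_0)$, and that the two phases $s_1,s_2$ coincide. Put
\[
\Omega=\tau+\nu_0\ln(3\tau)-s_1=\psi+\arg r(\lambda_0)-\arg\Gamma(i\nu_0).
\]
The expression added to $1$ under the logarithm in \cite{HWZ} is then
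\[
2\sqrt{\frac{\nu_0}{\tau}}\Bigl[\cos\Bigl(\frac{5\pi}{12}-\Omega\Bigr)-\cos\Bigl(\frac{13\pi}{12}-\Omega\Bigr)\Bigr]
=2\sqrt{\frac{3\nu_0}{\tau}}\cos\Bigl(\Omega-\frac\pi4\Bigr)=\uas .
\]
In the arXiv version of \cite{HWZ} the constants $5\pi/12$ and $13\pi/12$ carry a factor $i$. This is a misprint, since $u$ is real.
\end{remark}

\section{\bf Spectral analysis}\label{spectral}

\subsection{Lax pair}
Let $\omega=e^{2\pi i/3}$, $J=\diag(\omega,\omega^2,1)$, and
\[
\cA=\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix},\qquad
\cB=\begin{pmatrix}0&1&0\\1&0&0\\0&0&1\end{pmatrix},\qquad
K=\frac{i}{\sqrt3}(\cA-\cA^{-1}).
\]
We write $e_j$ for the unit vectors and $E_{ij}=e_ie_j^T$. The Lax pair of \cite{HWZ} is $\phi_x=L\phi$, $\phi_t=Z\phi$, where
\begin{equation}\label{lax}
\begin{aligned}
L&=\tfrac12\bigl(\lambda J+(u_x+u_t)K+\lambda^{-1}e^{uK}J^{-1}e^{-uK}\bigr),\\
Z&=\tfrac12\bigl(\lambda J+(u_x+u_t)K-\lambda^{-1}e^{uK}J^{-1}e^{-uK}\bigr).
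\end{aligned}
\end{equation}
The rows $v_n=(\omega^n,\omega^{2n},1)$, $n\in\mathbb Z$, satisfy
\begin{equation}\label{rows}
v_nJ=v_{n+1},\qquad v_nK=\varepsilon_nv_n,\qquad v_ne^{uK}J^{-1}e^{-uK}=c_nv_{n-1}.
\end{equation}
Here $\varepsilon_n=0,1,-1$ and $c_n=e^u,e^u,e^{-2u}$ for $n\equiv0,1,2\pmod 3$. The compatibility condition of \eqref{lax} is $(u_{xx}-u_{tt})K+[J,e^{uK}J^{-1}e^{-uK}]=0$, and by \eqref{rows} this is \eqref{Tz}.

Since $K^T=-K$ and $u$ is real,
\begin{equation}\label{sym}
L(\omega\lambda)=\cA L(\lambda)\cA^{-1},\qquad L(-\lambda)=-L(\lambda)^T,\qquad
L(\bar\lambda)=\cB\,\overline{L(\lambda)}\,\cB,
\end{equation}
and the same holds for $Z$. Write $a\cdot b=\sum a_ib_i$, without conjugation. By the second symmetry, the dot product of a solution at $\lambda$ and a solution at $-\lambda$ is independent of $x$ and $t$. As $L$ and $Z$ are traceless, the cross product of two solutions at $-\lambda$ is a solution at $\lambda$. We shall use
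\begin{equation}\label{vector}
\begin{gathered}
(a\times b)\times c=(a\cdot c)b-(b\cdot c)a,\\
(a\times b)\cdot(c\times d)=(a\cdot c)(b\cdot d)-(a\cdot d)(b\cdot c).
\end{gathered}
\end{equation}
The matrices $\cA$ and $e^{uK}$ lie in $SO(3,\CC)$, so they respect both products.

\subsection{Direct scattering problem}
Let
\begin{gather*}
\Theta=\diag(\theta_1,\theta_2,\theta_3)=\tfrac12\bigl((x+t)\lambda J+(x-t)\lambda^{-1}J^{-1}\bigr),\\
\cL=\Theta_x=\diag(l_1,l_2,l_3).
\end{gather*}
Then
\begin{equation}\label{phase}
\theta_1-\theta_2=i\vartheta,\qquad \vartheta=\frac{\sqrt3}{2}\Bigl((t+x)\lambda+\frac{t-x}{\lambda}\Bigr).
\end{equation}
Let $S_j$ be the set of $\lambda\ne0$ at which $\re l_j$ is the smallest of the three numbers $\re l_i$. Thus $S_1=\{0\le\arg\lambda\le2\pi/3\}$, $S_2=\omega^2S_1$ and $S_3=\omega S_1$. On $-S_j$ the number $\re l_j$ is the largest.

\begin{lemma}\label{jost}
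For $\lambda\in\pm S_j$ the equation $\phi_x=L\phi$ has a unique solution $\phi_j^\pm$ such that $\Phi_j^\pm=e^{-\theta_j}\phi_j^\pm\to e_j$ as $x\to\pm\infty$. It has the following properties.
\begin{enumerate}
\item It solves $\phi_t=Z\phi$. It is continuous in $\lambda\in\pm S_j$ and analytic in the interior.
\item $\Phi_j^\pm\to e_j$ as $\lambda\to\infty$, and $\Phi_j^\pm\to e^{uK}e_j$ as $\lambda\to0$.
\item At $x=t=0$, every derivative $\partial_\lambda^k\partial_x^m\Phi_j^\pm$ is bounded for $|\lambda|\ge\frac12$. The same holds for $e^{-uK}\Phi_j^\pm$ as a function of $1/\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the sign $+$; the other case is the same with $y<0$ below. Put $A=l_jI-\cL$ and
\[
Q=L-\cL=\tfrac12(u_x+u_t)K+\tfrac1{2\lambda}\bigl(e^{uK}J^{-1}e^{-uK}-J^{-1}\bigr).
\]
Then $Ae_j=0$, and $|e^{yA}|\le1$ for $y\ge0$. So the equation $\Phi_x=(Q-A)\Phi$, together with the condition at $+\infty$, is equivalent to the Volterra equation
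\begin{equation}\label{volterra}
\Phi(x)=e_j-\int_0^\infty e^{yA}Q(x+y)\Phi(x+y)\,dy .
\end{equation}
The $n$th term of its Neumann series is
\[
(-1)^n\!\!\int\limits_{0<y_1<\dots<y_n}\!\! e^{y_1A}Q(x+y_1)\,e^{(y_2-y_1)A}Q(x+y_2)\cdots Q(x+y_n)e_j\,dy,
\]
which is bounded by $\|Q\|_{L^1}^n/n!$. This gives existence, uniqueness, continuity and analyticity. The function $\phi_t-Z\phi$ solves the $x$-equation and is $o(e^{\theta_j})$ as $x\to+\infty$. It vanishes by uniqueness, and (1) follows.

For $|\lambda|\ge\frac12$, the function $Q$ and its $\lambda$-derivatives are Schwartz in $x$, uniformly in $\lambda$. The variable $x$ enters the series only through $Q$. Hence $\partial_x^m$ of the $n$th term is at most $n^mC_m^n/n!$, uniformly in $x$ and $\lambda$. Each $\lambda$-derivative costs a further factor $O(n+y_n)$, and at $x=0$ the powers of $y_n$ are absorbed by the decay of $Q(y_n)$. This proves the first part of (3).

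In particular $A\Phi=Q\Phi-\Phi_x$ is bounded, uniformly in $x$. So the components of $\Phi$ other than the $j$th are $O(1/\lambda)$ as $\lambda\to\infty$. Since $K$ has zero diagonal, $Q_{jj}=O(1/\lambda)$, and \eqref{volterra} shows that the $j$th component is $1+O(1/\lambda)$.

Finally, $e^{-uK}\Phi$ solves the same equation with $Q$ replaced by
\[
\tfrac12(u_t-u_x)K+\tfrac\lambda2\bigl(e^{-uK}Je^{uK}-J\bigr).
\]
The preceding argument, with $1/\lambda$ in place of $\lambda$, gives the rest of (2) and (3).
\end{proof}

\subsection{The scattering data and proof of Theorem \ref{spec}}\label{scattering}
For $\lambda\in S_i\cap S_j$ define
\begin{equation}\label{sdef}
s_{ij}(\lambda)=\phi_i^-(-\lambda)\cdot\phi_j^+(\lambda)
=e^{\theta_j-\theta_i}\,\Phi_i^-(-\lambda)\cdot\Phi_j^+(\lambda).
\end{equation}
These numbers do not depend on $x$ or $t$. Letting $x\to-\infty$ shows that they are entries of the scattering matrix of \cite{HWZ}. By Lemma \ref{jost}(2), $s_{jj}\to1$ as $\lambda\to0$ and as $\lambda\to\infty$.

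Uniqueness and \eqref{sym} give, with indices modulo $3$,
\begin{equation}\label{rot}
\phi_{j-1}^\pm(\omega\lambda)=\cA\phi_j^\pm(\lambda),\qquad
s_{j-1,j-1}(\omega\lambda)=s_{jj}(\lambda),\qquad
s_{33}(\bar\lambda)=\overline{s_{33}(\lambda)}.
\end{equation}
For $\lambda>0$ they also give $s_{22}=\overline{s_{11}}$, $s_{21}=\overline{s_{12}}$ and
\begin{equation}\label{cross}
\phi_1^+(\lambda)\times\phi_2^+(\lambda)=\phi_3^+(-\lambda),\qquad
\phi_1^-(-\lambda)\times\phi_2^-(-\lambda)=\phi_3^-(\lambda).
\end{equation}
Taking the dot product of these two identities and using \eqref{vector}, we obtain
\begin{equation}\label{unitarity}
|s_{11}(\lambda)|^2-|s_{12}(\lambda)|^2=s_{33}(-\lambda),\qquad\lambda>0.
\end{equation}

\begin{lemma}\label{positivity}
We have $s_{33}(-\lambda)\ne0$ for $|\arg\lambda|\le\pi/3$, and $s_{33}(-\lambda)>0$ for $\lambda>0$.
\end{lemma}

\begin{proof}
By \eqref{rot} we may assume that $\arg\lambda\ge0$. At $t=0$ put
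\[
p_n=\lambda^nv_n\phi_3^-(\lambda),\qquad \tilde p_n=\lambda^nv_n\phi_3^+(-\lambda),\qquad n\in\mathbb Z .
\]
Since $\sum_{n=0}^2v_n^Tv_{-n}=3I$,
\begin{equation}\label{pairing}
3s_{33}(-\lambda)=\sum_{n=0}^2p_n\tilde p_{-n}.
\end{equation}
We have $p_{n+3}=\lambda^3p_n$, and \eqref{rows} gives
\[
2p_n'=p_{n+1}+b_np_n+c_np_{n-1},\qquad p_n\sim\lambda^ne^{l_3x}\quad(x\to-\infty),
\]
with $b_n=\varepsilon_n(u_x+u_t)$ real and $c_n>0$. The functions $\tilde p_n(-x)$ satisfy a system of the same form with the same asymptotics. So what we prove for $p_n$ holds for $\tilde p_n$ too.

Suppose that $\lambda>0$. Then the $p_n$ are real, and they are positive near $-\infty$. While they are positive we have $2p_n'\ge b_np_n$, so they never reach zero. Thus \eqref{pairing} is positive.

Suppose that $0<\arg\lambda\le\pi/3$, and put $\mu_n=\im(p_{n+1}\bar p_n)$. Then $\mu_{n+3}=|\lambda|^6\mu_n$, the $\mu_n$ are positive near $-\infty$, and
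\[
2\mu_n'=(b_n+b_{n+1})\mu_n+\im(p_{n+2}\bar p_n)+c_n\im(p_{n+1}\bar p_{n-1}).
\]
While all $\mu_n$ are positive, the angles $\alpha_n=\arg(p_{n+1}/p_n)$ lie in $(0,\pi)$. The sum of three consecutive angles is continuous in $x$, is congruent to $3\arg\lambda$ modulo $2\pi$, and tends to $3\arg\lambda$ as $x\to-\infty$. It therefore equals $3\arg\lambda\le\pi$. Hence $0<\alpha_n+\alpha_{n+1}<\pi$, and the last two terms in the formula for $2\mu_n'$ are positive. It follows that the $\mu_n$ never reach zero.

So the terms of \eqref{pairing} are nonzero. From the $n$th term to the next, the argument changes by $\alpha_n-\tilde\alpha_{-n-1}\in(-\pi,\pi)$, and the three changes in a period add up to $0$. The three terms thus have arguments that differ pairwise by less than $\pi$. They lie in an open half-plane, and their sum is not zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}]
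By Lemma \ref{positivity} and \eqref{rot}, $s_{jj}$ has no zeros in $S_j$. By \eqref{unitarity}, $|r|<1$. Differentiating \eqref{sdef} in $x$ gives, for $\lambda>0$ and every $m$,
\[
(l_1-l_2)^ms_{12}(\lambda)=\partial_x^m\bigl[\Phi_1^-(-\lambda)\cdot\Phi_2^+(\lambda)\bigr]_{x=t=0},
\qquad l_1-l_2=\tfrac{i\sqrt3}{2}(\lambda-\lambda^{-1}).
\]
By Lemma \ref{jost}(3), the right side and $s_{11}$ have bounded derivatives of all orders, in $\lambda$ for $\lambda\ge\frac12$ and in $1/\lambda$ for $\lambda\le2$. Hence $s_{12}$ is flat. So is $r$, because $|s_{11}|$ is bounded below. In particular $r\to0$ at both ends, and so $\sup|r|<1$.
\end{proof}

\subsection{The eigenfunction $M$}
Let $\Sigma=\R\cup\omega\R\cup\omega^2\R$. We call a matrix function $F$ \emph{symmetric} if
\[
F(\omega\lambda)=\cA F(\lambda)\cA^{-1},\qquad F(-\lambda)^TF(\lambda)=I .
\]
Products of symmetric functions are symmetric. The subscripts $\pm$ denote boundary values on the real axis from above and from below.

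\begin{proposition}\label{Mprop}
For each $(x,t)$ there is a bounded symmetric function $M=\Psi e^{-\Theta}$, analytic in $\CC\setminus\Sigma$ and continuous up to the boundary of each sector, such that $M\to I$ as $\lambda\to\infty$, $M\to e^{uK}$ as $\lambda\to0$, and
\begin{equation}\label{jump}
\Psi_+(I+rE_{12})=\Psi_-(I+\bar rE_{21}),\qquad\lambda>0 .
\end{equation}
\end{proposition}

\begin{proof}
In the sector where $\re l_i<\re l_j<\re l_k$, define the columns of $\Psi$ by
\[
\Psi_i=\phi_i^+(\lambda),\qquad \Psi_k=\frac{\phi_k^-(\lambda)}{s_{kk}(-\lambda)},\qquad
\Psi_j=\Psi_{j+1}(-\lambda)\times\Psi_{j+2}(-\lambda).
\]
At $-\lambda$ the order of the indices is reversed, so the last formula uses only columns given by the first two. Analyticity, continuity and the two limits follow from Lemmas \ref{jost} and \ref{positivity}, and they imply boundedness. The first symmetry follows from \eqref{rot}.

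For $a,b\in\{i,k\}$ we have $\Psi_a(-\lambda)\cdot\Psi_b(\lambda)=\delta_{ab}$. If $a=b$ this is \eqref{sdef}. If $a\ne b$, let $x\to+\infty$ when $b=i$, and let $x\to-\infty$ when $b=k$. The definition of $\Psi_j$ and \eqref{vector} extend this relation to all $a,b$, which is the second symmetry.

Just above the positive axis $(i,j,k)=(1,2,3)$, and just below it $(i,j,k)=(2,1,3)$. The third column therefore has no jump. By \eqref{cross} and \eqref{vector},
\begin{align*}
\Psi_{1,+}&=\phi_1^+,&
\Psi_{2,+}&=s_{11}^{-1}\,(\phi_1^+\times\phi_2^+)\times\phi_1^-(-\lambda)=\phi_2^+-r\phi_1^+,\\
\Psi_{2,-}&=\phi_2^+,&
\Psi_{1,-}&=s_{22}^{-1}\,\phi_2^-(-\lambda)\times(\phi_1^+\times\phi_2^+)=\phi_1^+-\bar r\phi_2^+ .
\end{align*}
So both sides of \eqref{jump} equal $(\phi_1^+,\phi_2^+,\Psi_3)$.
\end{proof}

\section{\bf Long-time asymptotics for the Tzitz\'eica equation}\label{longtime}

\subsection{A comparison formula}
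We work on the cylinder $\CC/2\pi i\mathbb Z$ with the variable
\[
z=\xi+i\eta=\log(\lambda/\lambda_*),\qquad \dbar=\tfrac12(\partial_\xi+i\partial_\eta),
\]
where $\lambda_*>0$ will be chosen in each case. The contour $\Sigma$ becomes six parallel lines. The strip $\Pi=\{|\eta|<\pi/6\}$ meets only the line $\eta=0$. For a matrix function $W$ on $\Pi$ put
\[
\|W\|_1=\iint_\Pi|W|\,dA,\qquad
\|W\|_*=\sup_{z\in\CC}\iint_\Pi|W(z')|\Bigl(1+\frac1{|z-z'|}\Bigr)dA(z').
\]

\begin{lemma}\label{comparison}
Let $\tilde M$ be bounded, symmetric and analytic off $\Sigma$, with limits $I$ at $\lambda=\infty$ and $e^{uK}$ at $\lambda=0$. Let $G$ be a matrix function that is $C^1$ on $\Pi\setminus\R$, with $G$ and $G^{-1}$ bounded, and put $W=G^{-1}\dbar G$. Assume that
\begin{enumerate}
\item $G=I$ for $|\eta|\ge\frac12$;
\item $G\to I$ and $W=O(e^{-|\xi|})$ as $|\xi|\to\infty$;
\item $\tilde MG$ extends continuously to $\Pi\setminus\{0\}$.
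\end{enumerate}
There are absolute constants $c,C>0$ such that, if $\|W\|_*\le c$, then
\begin{equation}\label{formula}
\Bigl|\sinh u+\frac3\pi\iint_\Pi\tr(KW)\,dA\Bigr|\le C\|W\|_*\|W\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\frac12<\frac\pi6$, condition (1) allows us to extend $G$ to a symmetric function on the cylinder. Then $W(\omega\lambda)=\cA W(\lambda)\cA^{-1}$ and $W(-\lambda)=-W(\lambda)^T$. As $K$ commutes with $\cA$ and $K^T=-K$, both $|W|$ and $\tr(KW)$ are invariant under $z\mapsto z+\pi i/3$.

The function $F=\tilde MG$ is bounded, and it is continuous except at six points. It satisfies $\dbar F=FW$ off the six lines. By Green's formula this equation holds in the sense of distributions on the whole cylinder, since the boundary terms cancel. Hence
\begin{equation}\label{cauchy}
F(z)=I+\frac1\pi\iint\frac{F(z')W(z')}{e^{z-z'}-1}\,dA(z'),
\end{equation}
where the integral is over the cylinder. Indeed, the difference of the two sides is bounded and holomorphic in $\lambda\ne0$, and it tends to $0$ as $\lambda\to\infty$.

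From \eqref{cauchy} we get $\|F-I\|_\infty\le C\|W\|_*\|F\|_\infty$. Since $\|F\|_\infty$ is finite, this gives $\|F-I\|_\infty\le C\|W\|_*$ when $\|W\|_*$ is small. Letting $\xi\to-\infty$ in \eqref{cauchy}, we obtain
\[
e^{uK}=I-\frac1\pi\iint W\,dA+O(\|W\|_*\|W\|_1).
\]
Multiply by $K$ and take the trace. We have $\tr K=0$ and $\tr(Ke^{uK})=2\sinh u$, and the six strips contribute equally.
\end{proof}

To build $G$ we extend flat functions off the axis. Fix a smooth even function $\chi_0$ with values in $[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. For a flat function $f$ and an integer $m\ge1$ put
\[
\tilde f(\rho e^{i\eta})=\chi_0\Bigl(\frac{\eta}{w(\rho)}\Bigr)\sum_{k=0}^m\frac{(i\eta)^k}{k!}(\rho\partial_\rho)^kf(\rho).
\]
Then $\tilde f=f$ for $\eta=0$, and $\tilde f=0$ for $|\eta|\ge w$. For every $n$,
\begin{equation}\label{ext}
|\tilde f|+|\nabla_z\tilde f|\le C_{m,n}w^n,\qquad |\dbar\tilde f|\le C_{m,n}|\eta|^mw^n .
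\end{equation}
Indeed, $\dbar$ of the sum equals $\frac{(i\eta)^m}{2\,m!}(\rho\partial_\rho)^{m+1}f$. The gradient of the cutoff is $O(1/w)$ and is supported in $|\eta|\ge w/2$, so it is $O(|\eta|^mw^{-m-1})$.

From now on, constants may depend on $N$ and on the solution, but not on $x$, $t$ or $z$.

\subsection{Outside and near the light cone}

\begin{proposition}\label{outer}
For every $N\ge1$,
\[
|u(x,t)|\le C_N(t+|x|)^{-N}\qquad\text{if } t\ge2,\ |x|\ge t-1 .
\]
\end{proposition}

\begin{proof}
Since $u(-x,t)$ is also a solution, we may assume that $x\ge t-1$. By compactness we may also assume that $t+x$ is large. Take $\lambda_*=1$, $m=N$, $\tilde M=M$ and
\[
G=I+\tilde r\,e^{i\vartheta}E_{12}\quad(\eta>0),\qquad
G=I+\tilde{\bar r}\,e^{-i\vartheta}E_{21}\quad(\eta<0).
\]
By \eqref{jump} and \eqref{phase}, $MG$ is continuous across the axis. For $|\eta|\le w$ we use $t-x\le1$ and $w\le|\lambda|$ to get
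\[
\operatorname{sgn}(\eta)\im\vartheta
=\frac{\sqrt3}2\Bigl((t+x)|\lambda|-\frac{t-x}{|\lambda|}\Bigr)|\sin\eta|
\ge\frac12(t+x)w|\eta|-1 .
\]
Thus $|G-I|\le Cw$, and by \eqref{ext},
\[
|W|=|\dbar G|\le C|\eta|^Nw^{N+1}e^{-(t+x)w|\eta|/2}\le Ce^{-|\xi|}(t+x)^{-N}.
\]
Lemma \ref{comparison} gives $|\sinh u|\le C(t+x)^{-N}$.
\end{proof}

\subsection{Inside the light cone}

\begin{proposition}\label{inner}
For every $N\ge1$,
\[
|u(x,t)-\uas(x,t)|\le C_Nw_0^N\,\frac{\ln t}{t}\qquad\text{if } t\ge2,\ |x|\le t-1 .
\]
\end{proposition}

The proof occupies this subsection. For bounded $t$ the region is compact and $w_0$ is bounded below, so we may assume that $t$ is large. Then $\tau\ge\sqrt{3t}$ is large too. Take $\lambda_*=\lambda_0$, $m=N+2$ and $\epsilon=w_0^{N+1}$. By \eqref{phase},
\[
\vartheta=\tau\cosh z=\tau+\tfrac12\zeta^2,\qquad\text{where }\ \zeta=2\sqrt\tau\,\sinh(z/2).
\]
The map $z\mapsto\zeta$ is conformal on $\Pi$ and preserves the four quadrants. In what follows, $\pm$ in an exponent means $+$ in the first and third quadrants and $-$ in the other two. With this convention,
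\begin{equation}\label{decay}
|e^{\pm i\vartheta}|=e^{-\tau|\sinh\xi\,\sin\eta|}.
\end{equation}

We need a radial cutoff and an angular cutoff,
\[
\chi=\chi_0(2|z|),\qquad
\kappa=\chi_0\Bigl(\frac{\im\zeta}{\re\zeta}\Bigr)=\chi_0\Bigl(\frac{\tan(\eta/2)}{\tanh(\xi/2)}\Bigr).
\]
Both are smooth on $\Pi\setminus\{0\}$, and $\kappa$ equals $1$ near the real axis and $0$ near the imaginary axis. On $\supp\kappa$ we have $|\eta|\le|\xi|$. Since $2\tan(\pi/12)<\tanh(3/4)$, we also have
\begin{equation}\label{wedge}
|z|\le2,\qquad c|z|\le|\eta|\le|\xi|,\qquad |\nabla\kappa|\le C/|z|\qquad\text{on }\supp\nabla\kappa .
\end{equation}

\subsubsection{The diagonal factor}
Let
\begin{gather*}
\delta(\lambda)=\exp\Bigl(i\int_0^{\lambda_0}\nu(s)\Bigl(\frac1{s-\lambda}-\frac1{s+\lambda}\Bigr)ds\Bigr),\\
\Delta=\diag(\Delta_1,\Delta_2,\Delta_3)
=\diag\Bigl(\frac{\delta(\lambda)}{\delta(\omega^2\lambda)},\frac{\delta(\omega\lambda)}{\delta(\lambda)},\frac{\delta(\omega^2\lambda)}{\delta(\omega\lambda)}\Bigr).
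\end{gather*}
We have $\delta(-\lambda)=1/\delta(\lambda)$, so $\Delta$ is symmetric. Since $\int_\R|\im(s-\lambda)^{-1}|\,ds\le\pi$, we have $\bigl|\ln|\delta|\bigr|\le2\pi\sup\nu$. So $\Delta$ and $\Delta^{-1}$ are uniformly bounded. Also $\Delta\to I$ as $\lambda\to\infty$ and, because $\nu$ is flat, as $\lambda\to0$. In $\Pi$ the function $\Delta$ is analytic off the half-line $z\le0$, and Plemelj's formula gives
\begin{equation}\label{Djump}
\Delta_+=\Delta_-\diag\bigl(1-|r|^2,(1-|r|^2)^{-1},1\bigr),\qquad z<0 .
\end{equation}

\begin{lemma}\label{local}
On $\supp\nabla\kappa$, with $\psi$ as in \eqref{psi} and the principal branch of the power,
\[
\Bigl(\frac{\Delta_2}{\Delta_1}e^{i\vartheta}\Bigr)^{\pm1}
=\bigl(e^{i\psi}\zeta^{-2i\nu_0}e^{i\zeta^2/2}\bigr)^{\pm1}\Bigl(1+O\Bigl(|z|\ln\frac4{|z|}\Bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
On $\Pi\setminus(-\infty,0]$ let
\[
h(z)=\log H(e^z)=2\log\tanh\frac z2+\log\frac{2\cosh z-1}{2\cosh z+1}.
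\]
Then $|h'(z)|\le C/|\sinh z|$, and $h(z)=2\log\zeta-\ln(12\tau)+O(|z|^2)$ for $|z|\le2$. The definition of $\Delta$ gives
\[
\log\frac{\Delta_1}{\Delta_2}=i\int_0^{\lambda_0}\nu(s)\,\partial_s\log H(\lambda/s)\,ds
=i\nu_0h(z)+i\int_0^\infty\hat\nu'(y)\,h(z+y)\,dy,
\]
where $\hat\nu(y)=\nu(\lambda_0e^{-y})$ and we have integrated by parts. At $z=0$ the last integral equals $-\int_0^{\lambda_0}\ln H(\lambda_0/s)\,d\nu(s)$. Since $\hat\nu'$ is uniformly bounded, the integral differs from this value by at most
\[
C|z|\int_0^1\!\!\int_0^\infty\frac{dy\,da}{|\sinh(az+y)|}
\le C|z|\int_0^1\ln\frac2{a|\eta|}\,da\le C|z|\ln\frac4{|z|},
\]
by \eqref{wedge}. Exponentiating proves the lemma.
\end{proof}

\subsubsection{Removal of the jump}
For $|q|<1$ put $d=1-|q|^2$ and
\[
T_1=qE_{12},\qquad T_2=-\frac{\bar q}{d}E_{21},\qquad T_3=-\frac qdE_{12},\qquad T_4=\bar qE_{21}.
\]
With $D=\diag(d,d^{-1},1)$ we have $(I+T_4)(I-T_1)=(I+T_3)D^{-1}(I-T_2)$. So for any matrices $P_\pm$,
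\begin{equation}\label{equiv}
P_+(I+T_1)=P_-(I+T_4)\iff P_+(I+T_2)D=P_-(I+T_3).
\end{equation}
Let $T(q)$ be the function equal to $T_k(q)$ in the $k$th quadrant. Similarly, let $\tilde T$ be equal in the $k$th quadrant to the extension \eqref{ext} of the flat function $T_k(r(\lambda))$. Define
\[
g=\Delta^{-1}e^{\Theta}\,\tilde T\,e^{-\Theta}\Delta=\tilde T\Bigl(\frac{\Delta_2}{\Delta_1}e^{i\vartheta}\Bigr)^{\pm1}.
\]
By \eqref{jump}, \eqref{Djump} and \eqref{equiv}, the function
\[
M\Delta(I+\kappa g)=\Psi(I+\kappa\tilde T)\Delta e^{-\Theta}
\]
is continuous on $\Pi\setminus\{0\}$.

At $z=0$ we compare $g$ with
\[
g_0=T(q)\bigl(\zeta^{-2i\nu_0}e^{i\zeta^2/2}\bigr)^{\pm1},\qquad q=r(\lambda_0)e^{i\psi}.
\]
Note that $T(q)=T(r(\lambda_0))e^{\pm i\psi}$ and $|q|\le C\epsilon$. Lemma \ref{model} provides a uniformly bounded function $Y$, continuous for $z\ne0$, such that
\begin{equation}\label{Yprop}
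\det Y=1,\qquad \dbar Y=Yg_0\,\dbar\kappa,\qquad
Y=I+\frac B\zeta+O\Bigl(\frac{\epsilon}{|\zeta|^2}\Bigr)\quad(|\zeta|\ge1).
\end{equation}
Here $B=\beta E_{12}+\bar\beta E_{21}$, where
\begin{equation}\label{betaprop}
|\beta|=\sqrt{\nu_0}\le C\epsilon,\qquad \arg\beta=\arg q-\arg\Gamma(i\nu_0)-\frac{3\pi}4 .
\end{equation}
Set
\[
Y_\chi=\chi Y+(1-\chi)I,\qquad G=(I+\kappa g)Y_\chi^{-1},\qquad \tilde M=M\Delta .
\]
We have $Y_\chi=Y$ for $|z|\le\frac14$, and $Y_\chi=I+O(\epsilon\tau^{-1/2})$ elsewhere. So $Y_\chi^{-1}$ is uniformly bounded. Moreover $|g|\le Cw$ by \eqref{ext} and \eqref{decay}. Thus $\tilde M$ and $G$ satisfy the hypotheses of Lemma \ref{comparison}, apart from those on $W$, to which we now turn.

\subsubsection{Estimate of $W$}
In each quadrant $g$ is a scalar multiple of $E_{12}$ or of $E_{21}$. Hence $WY_\chi=Y_\chi\dbar(\kappa g)-\dbar Y_\chi$, that is,
\begin{equation}\label{Wformula}
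WY_\chi=\kappa\,Y_\chi\,\dbar g+\bigl[\chi Y(g-g_0)+(1-\chi)g\bigr]\dbar\kappa-(Y-I)\,\dbar\chi .
\end{equation}
We estimate the three terms, using the inequality $w(\lambda)\le w_0e^{|\xi|}$.

For the first term, \eqref{ext} and \eqref{decay} give
\[
|\dbar g|\le C\epsilon\,e^{(N+1)|\xi|}\,|\eta|^me^{-\tau|\sinh\xi\,\sin\eta|}.
\]
On $\supp\kappa$ we have $|\eta|\le|\xi|$. So the product of the last two factors is $O(\tau^{-m/2})$ for $|\xi|\le1$, and it is $O(\tau^{-m}e^{-m|\xi|})$ for $|\xi|\ge1$. Since $m=N+2$, the first term is $O(\epsilon\tau^{-1}e^{-|\xi|})$.

The second term is supported where \eqref{wedge} holds. There $|e^{\pm i\vartheta}|\le e^{-c\tau|z|^2}$, and \eqref{ext} gives $|\tilde T|\le C\epsilon$ and $|\tilde T-T(r(\lambda_0))|\le C\epsilon|z|$. By Lemma \ref{local},
\[
|g-g_0|\le C\epsilon|z|\ln\frac4{|z|}\,e^{-c\tau|z|^2}.
\]
The same bound holds for $(1-\chi)g$, which vanishes for $|z|\le\frac14$. So the second term is at most $C\epsilon f(|z|)$, where $f(\rho)=\ln^+(4/\rho)\,e^{-c\tau\rho^2}$.

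The third term is supported in $\frac14\le|z|\le\frac12$, where $|\zeta|\ge c\sqrt\tau$. By \eqref{Yprop} it equals $-B\zeta^{-1}\dbar\chi+O(\epsilon/\tau)$, and this remains true after multiplication by $Y_\chi^{-1}$.

Altogether,
\begin{equation}\label{Wsplit}
W=-\frac{\dbar\chi}{\zeta}\,B+W',\qquad |W'|\le C\epsilon\bigl(\tau^{-1}e^{-|\xi|}+f(|z|)\bigr).
\end{equation}
Since $f$ is nonincreasing, splitting the plane according to whether $|z-z'|\ge|z'|$ gives
\[
\iint\frac{f(|z'|)}{|z-z'|}\,dA(z')\le4\pi\int_0^\infty f(\rho)\,d\rho\le C\frac{\ln\tau}{\sqrt\tau}.
\]
Also $\iint f(|z|)\,dA\le C\tau^{-1}\ln\tau$. Therefore
\[
\|W'\|_1\le C\epsilon\frac{\ln\tau}{\tau},\qquad
\|W\|_1\le\frac{C\epsilon}{\sqrt\tau},\qquad
\|W\|_*\le C\epsilon\frac{\ln\tau}{\sqrt\tau}.
\]

\subsubsection{The leading term}
The function $1/\zeta$ has residue $\tau^{-1/2}$ at $z=0$, so
\[
\iint_\Pi\frac{\dbar\chi}{\zeta}\,dA=-\frac{\pi}{\sqrt\tau}.
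\]
Moreover $\tr(KB)=\frac2{\sqrt3}\im\beta$. Inserting \eqref{Wsplit} into \eqref{formula} and using \eqref{betaprop}, we find
\[
\sinh u=-\frac{2\sqrt3}{\sqrt\tau}\im\beta+O\Bigl(\epsilon\frac{\ln\tau}{\tau}\Bigr)
=\uas+O\Bigl(\epsilon\frac{\ln\tau}{\tau}\Bigr).
\]
In particular $u=O(\epsilon\tau^{-1/2})$, so we may replace $\sinh u$ by $u$. Finally, $\tau=2\sqrt3\,w_0t\le\sqrt3\,t$ gives $\epsilon\tau^{-1}\ln\tau\le Cw_0^Nt^{-1}\ln t$. This proves Proposition \ref{inner}.\qed

\subsection{Proof of Theorem \ref{asym}}\label{conclusion}
Sectors I and II are covered by Proposition \ref{outer}. Let $|x|<t$. Since $\nu$ is flat and $\tau=2\sqrt3\,w_0t$, we have
\begin{equation}\label{amp}
|\uas|\le C_Nw_0^Nt^{-1/2}\qquad\text{for every }N.
\end{equation}
Choose $t_0\ge2$ so that $|\uas|\le\frac12$ for $t\ge t_0$.

If $t-1\le|x|<t$, then $w_0^2=(t^2-x^2)/(4t^2)\le1/(2t)$. By Proposition \ref{outer} and \eqref{amp}, both $u$ and $\uas$ are $O(t^{-N})$ for every $N$. So \eqref{inside} holds in this case.

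If $|x|\le t-1$ and $t\ge t_0$, then Proposition \ref{inner} and \eqref{amp} give constants $C_N'$ such that
\[
|u-\log(1+\uas)|\le\frac{\ln t}{t}\,\inf_{N\ge1}C_N'w(\lambda_0)^N .
\]
Let $C_*$ be the convolution, in the variable $\ln\lambda$, of $\inf_NC_N'(e\,w(\lambda))^N$ with a smooth nonnegative function of integral $1$ supported in $[-1,1]$. The function $w$ changes by at most a factor $e$ when $\ln\lambda$ changes by at most $1$. Hence $C_*$ is flat and $C_*\ge\inf_NC_N'w^N$. This proves \eqref{inside}.\qed

\appendix

\section{\bf The model problem}\label{appendix}

Here $\zeta$ ranges over $\CC$ and $\kappa=\chi_0(\im\zeta/\re\zeta)$. For $|q|<1$ let $\nu=-\frac1{2\pi}\ln(1-|q|^2)$ and $g_0=T(q)(\zeta^{-2i\nu}e^{i\zeta^2/2})^{\pm1}$, and put
\[
\beta=\frac{\sqrt{2\pi}\,e^{-3\pi i/4}e^{-\pi\nu/2}}{\bar q\,\Gamma(i\nu)},\qquad B=\beta E_{12}+\bar\beta E_{21},
\]
with $\beta=0$ if $q=0$. The identity $|\Gamma(i\nu)|^2=\pi/(\nu\sinh\pi\nu)$ gives $|\beta|^2=\nu$, and \eqref{betaprop} follows.

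\begin{lemma}\label{model}
There is a function $Y$, continuous on $\CC\setminus\{0\}$ and smooth off $\R$, such that $\det Y=1$ and $\dbar Y=Yg_0\,\dbar\kappa$ off $\R$. Uniformly for $|q|\le q_*<1$, it is bounded and satisfies $Y=I+B/\zeta+O(|q|\,|\zeta|^{-2})$ for $|\zeta|\ge1$.
\end{lemma}

\begin{proof}
For $q=0$ take $Y=I$. Let $q\ne0$. We construct the upper left $2\times2$ block of $Y$; its remaining entries are those of $I$.

The parabolic cylinder function $D_a(s)$ is entire in $a$ and $s$, and it satisfies \cite[\S\S12.2, 12.9]{DLMF}
\begin{align*}
D_a(s)&=s^ae^{-s^2/4}\bigl(1+O(s^{-2})\bigr),\qquad |s|\ge1,\ |\arg s|\le2\pi/3,\\
D_a(s)&=e^{i\pi a}D_a(-s)+\frac{\sqrt{2\pi}}{\Gamma(-a)}e^{i\pi(a+1)/2}D_{-a-1}(-is).
\end{align*}
The first formula is uniform for bounded $a$. Since $D_0(s)=e^{-s^2/4}$, Schwarz's lemma in $a$ improves its error to $O(|a|\,|s|^{-2})$. For real $\gamma$ put $D_a^\gamma(\zeta)=e^{i\gamma a}D_a(e^{-i\gamma}\zeta)$. The two formulas become
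\begin{gather}
D_a^\gamma(\zeta)=\zeta^a\exp\bigl(-\tfrac14e^{-2i\gamma}\zeta^2\bigr)\bigl(1+O(|a|\,|\zeta|^{-2})\bigr),
\qquad|\arg\zeta-\gamma|\le\tfrac{2\pi}3,\label{Dasy}\\
D_a^{\gamma-\pi/2}-D_a^{\gamma+\pi/2}=\frac{i\sqrt{2\pi}}{\Gamma(-a)}\,e^{i\gamma(2a+1)}D_{-a-1}^\gamma .\label{Dcon}
\end{gather}
Define
\[
U_\gamma=\begin{pmatrix}D^\gamma_{-i\nu}\\ \bar\beta D^\gamma_{-i\nu-1}\end{pmatrix},\quad
V_\gamma=\begin{pmatrix}\beta D^\gamma_{i\nu-1}\\ D^\gamma_{i\nu}\end{pmatrix},\quad
P=\begin{cases}(U_{\pi/4},V_{3\pi/4}),&\im\zeta>0,\\ (U_{-3\pi/4},V_{-\pi/4}),&\im\zeta<0.\end{cases}
\]
For $\gamma=\pi/4$, the coefficient in \eqref{Dcon} is $q\bar\beta$ when $a=i\nu$, and it is $q\bar\beta/\nu=q/\beta$ when $a=i\nu-1$. This gives the first of the identities
\begin{equation}\label{stokes}
V_{-\pi/4}=V_{3\pi/4}+qU_{\pi/4},\qquad U_{\pi/4}=U_{-3\pi/4}+\bar qV_{-\pi/4}.
\end{equation}
The second follows from the first by the reflection $f(\zeta)\mapsto\overline{f(\bar\zeta)}$ combined with an exchange of the two components. The same operation will reduce the lower half-plane to the upper one.

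By \eqref{stokes}, $P_+(I+T_1)=P_-(I+T_4)$ on $\R$. Put
\[
\Lambda=\diag\bigl(\zeta^{i\nu}e^{-i\zeta^2/4},\,\zeta^{-i\nu}e^{i\zeta^2/4}\bigr),\qquad
Y=P(I+\kappa T(q))\Lambda=P\Lambda(I+\kappa g_0).
\]
We have $\Lambda_+=\Lambda_-\diag(d,d^{-1})$ on the negative axis, where $d=1-|q|^2$. So \eqref{equiv} shows that $Y$ is continuous for $\zeta\ne0$. The formula for $\dbar Y$ holds because $P\Lambda$ is analytic off $\R$ and $g_0^2=0$.

In the upper half-plane, \eqref{stokes} and the relation $U_{5\pi/4}=d^{-1}U_{-3\pi/4}$ give
\[
P(I+T_1)=(U_{\pi/4},V_{-\pi/4}),\qquad P(I+T_2)=(U_{5\pi/4},V_{3\pi/4}).
\]
Write $Y=(1-\kappa)P\Lambda+\kappa P(I+T)\Lambda$. On the support of its coefficient, each of these two matrices involves only functions $D_a^\gamma$ with $|\arg\zeta-\gamma|\le2\pi/3$. By \eqref{Dasy}, each is therefore $I+B/\zeta+O(|q|\,|\zeta|^{-2})$ there for $|\zeta|\ge1$, and so is $Y$. For $|\zeta|\le1$, the matrices $P$, $T$ and $\Lambda$ are bounded. Finally, $\det Y=\det P$ is entire by \eqref{stokes} and tends to $1$ at infinity, so it equals $1$.
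\end{proof}

\end{document}
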